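# Exact Constraints on the Power Spectrum from Multiple Inflationary Stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider inflation driven by a single fluid or scalar field whose equation of state and sound speed vary through any finite number of stages, with smooth or sudden transitions. The transfer function $T(k)$ of the curvature power spectrum obeys an exact sum rule: $\int_0^\infty dk\,k^{-2}\ln T$ equals a difference of sound horizons plus one positive term for each reversal of the inflaton velocity. This gives an integral consistency relation for the tensor-to-scalar ratio that holds beyond slow roll. In the absence of reversals we prove that a large enhancement is preceded by a dip, and we bound $T$ at every $k$ in terms of the depth of the dip. After slow-roll inflation, $q$ non-attractor episodes allow growth of at most $k^{4q}$ on large scales and $k^{4q+2}$ on small scales, and the dip falls at least as fast as the peak height to the power $-1/(2q)$. All three exponents are optimal.

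## I. Introduction

Observations probe only a small part of the inflationary history. On shorter scales inflation may have left slow roll, or stopped and restarted. Such episodes produce features in the curvature power spectrum [1–3], and a large enhancement can seed primordial black holes. It is therefore useful to know which properties of these features are independent of the model.

Namjoo, Firouzjahi and Sasaki [1] computed the transfer function $T(k)$ for two inflationary stages separated by a decelerating one, with constant $w$ in each stage and instantaneous transitions. Later work identified several regularities in related models. The spectrum typically grows as $k^4$ [4], although $k^5(\ln k)^2$ is possible [5] and two non-attractor phases can give $k^8$ [6,7]. Briaud et al. [8] studied strongly enhanced spectra with one non-attractor phase. They found that a dip occurs when the inflaton velocity keeps its sign, with a depth that scales as the inverse square root of the peak (see also [9–11]). These results, and recent analytic solutions [12], rely on solvable backgrounds or on expansions in the wavenumber or in the duration of the transition.

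In this work we allow $w$ and $c_s$ to vary arbitrarily after the first stage, and we make no approximation beyond linear perturbation theory. Our first result is the sum rule (11), which to our knowledge has not been given for inflationary spectra. Our second is the set of inequalities (18), (22) and (23). They turn the growth laws and the dip–peak relation into bounds with explicit constants, valid at all $k$ and for any number of non-attractor episodes. We also show that the inverse square root law fails when there is more than one episode.

The mathematical tools are classical. The Jost function was applied to inflation in [13,14], and Ref. [15] states the dispersion relation between its modulus and phase when it has no zeros. Our sum rule belongs to the family of Bode integrals and trace formulas [16]. The bounds use the interlacing of eigenvalues familiar from Krein strings [17] and the monotone energies of Sonin and Pólya [18].

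Sections II and III define the backgrounds and the transfer function. Section IV derives the sum rule and Section V the bounds. Section VI applies both to the model of [1], and Section VII discusses their scope. The appendices supply the analytic properties used in the text.

## II. The background

We work in a flat FLRW universe with conformal time $\eta$, $\mathcal H=a'/a$ and $\epsilon=3(1+w)/2$. Define

$$
m=3(1+w)a^2M_{\rm Pl}^2,\qquad Z=m/c_s . \tag{1}
$$

For $\eta<\eta_1$ the universe inflates with constant $w_1\in(-1,-1/3)$ and constant $c_{s1}>0$. Then $m\propto(\eta_*-\eta)^{1-2\nu}$ for some $\eta_*>\eta_1$, and we set

$$
\nu=\frac12+\frac1{1-\epsilon_1},\qquad 
k_1=\frac{1}{c_{s1}(\eta_*-\eta_1)}=\frac{(1-\epsilon_1)\mathcal H(\eta_1)}{c_{s1}} . \tag{2}
$$

The scale $k_1$ is called $k_{12}$ in [1]. Only the power-law form of $m$ will be used, so the slow-roll limit $\nu=3/2$ is included.

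The interval $[\eta_1,\eta_2]$ consists of finitely many stages, between which $w$ and $c_s$ may jump. Each stage is of one of three types.

- **(a) Fluid.** The functions $m$ and $c_s$ are positive and twice continuously differentiable on the closed stage.
- **(b) Matter.** Here $c_s=0$, and $m$ is positive and continuous.
- **(c) Canonical scalar field** with a twice continuously differentiable potential. Here $c_s=1$ and $m=z^2$, where $z=a\dot\phi/H$ is nonzero at both ends of the stage.

In case (c) the ratio

$$
\frac{z''}{z}=a^2\Big[(2-7\epsilon+2\epsilon^2)H^2-V_{\phi\phi}-\frac{2\dot\phi V_\phi}{M_{\rm Pl}^2H}\Big]
$$

is continuous, so the zeros of $z$ are simple and finite in number. We call them turning points and denote their total number by $n$.

The spectrum is evaluated at a time $\eta_e$. Either $\eta_e=\eta_2$, or there is a final inflationary stage with constant $w_f\in(-1,-1/3)$ and constant $c_{sf}>0$, which lasts until $a\to\infty$ at $\eta_e$. The sound horizon accumulated after the first stage is

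$$
L=\int_{\eta_1}^{\eta_e}c_s\,d\eta , \tag{3}
$$

and we assume $L>0$.

## III. The perturbations

The comoving curvature perturbation and its momentum obey

$$
\mathcal R'=\frac{c_s^2}{m}\,\Pi,\qquad \Pi'=-k^2m\,\mathcal R . \tag{4}
$$

The Bardeen potential is $\Phi=-\mathcal H\Pi/(2M_{\rm Pl}^2a^2k^2)$, so the matching conditions [1,19] state that $\mathcal R$ and $\Pi$ are continuous. The system (4) is regular at $c_s=0$, and matter stages need no separate treatment.

Outside matter stages let $ds=c_sd\eta$ and $y=\pm\sqrt Z$, where $y$ is initially positive and changes sign only at turning points. Then $u=y\mathcal R$ satisfies

$$
u_{ss}+\Big(k^2-\frac{y_{ss}}{y}\Big)u=0,\qquad \Pi=yu_s-y_su . \tag{5}
$$

This equation carries the solution through the turning points.

In the first stage we take the Bunch–Davies mode, normalized as $\mathcal R=f_\nu(kc_{s1}(\eta_*-\eta))$, where

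$$
f_\nu(x)=\frac{i\pi x^\nu H^{(1)}_\nu(x)}{2^\nu\Gamma(\nu)},\qquad f_\nu(0)=1 . \tag{6}
$$

Write $x=k/k_1$, $\mu(\eta)=\int_{-\infty}^\eta m\,d\eta'$ and $\mu_1=\mu(\eta_1)$. Since $f_\nu'=xf_{\nu-1}/(2\nu-2)$, the data just before $\eta_1$ are

$$
\mathcal R=f_\nu(x),\qquad \Pi=-kZf_\nu'(x)=-k^2\mu_1f_{\nu-1}(x). \tag{7}
$$

If the first stage lasted forever, this mode would freeze at $\mathcal R=1$. The transfer function, defined as the ratio of the actual spectrum to the uninterrupted one, is therefore

$$
T(k)=|F(k)|^2,\qquad F(k)=\mathcal R(\eta_e).
$$

Let $(B,-A)$ be the solution of (4) with final value $(0,-1)$. Conservation of the Wronskian gives

$$
F=A(\eta)\,\mathcal R(\eta)+B(\eta)\,\Pi(\eta). \tag{8}
$$

In the final stage, with $\nu_f$ defined as in (2) and $x_f=kc_{sf}(\eta_e-\eta)$,

$$
A=\Gamma(\nu_f)\Big(\frac2{x_f}\Big)^{\nu_f-1}J_{\nu_f-1}(x_f),\qquad 
B=\frac{\Gamma(\nu_f)}{kZ}\Big(\frac2{x_f}\Big)^{\nu_f-1}J_{\nu_f}(x_f). \tag{9}
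$$

The functions $A$ and $B$ are entire in $k^2$. Hence $F$ is analytic for ${\rm Im}\,k>0$ and continuous up to the real axis. It satisfies $F(-\bar k)=\overline{F(k)}$ and $F=1+O(k^2)$ near $k=0$. Two further properties are proved in Appendices A and B.

**(i)** Let $\Delta=L-1/k_1$. There are constants $K,N$ such that $|F(k)|\le K(1+|k|)^Ne^{\Delta\,{\rm Im}\,k}$ for ${\rm Im}\,k\ge0$. Moreover $\kappa^{-1}\ln|F(i\kappa)|\to\Delta$ as $\kappa\to\infty$.

**(ii)** The function $F$ has exactly $n$ zeros in ${\rm Im}\,k\ge0$. They are simple and lie at $k=i\kappa_j$ with $\kappa_j>0$.

## IV. Sum rule for the transfer function

We remove the zeros and the exponential growth of $F$ by defining

$$
G(k)=F(k)\,e^{i\Delta k}\prod_{j=1}^n\frac{i\kappa_j+k}{i\kappa_j-k}.
$$

By (i) and (ii), $G$ has no zeros in the closed upper half plane, it is polynomially bounded, and $\ln|G(i\kappa)|=o(\kappa)$. On the real axis $|G|=|F|$.

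For a suitable $K'$, the function $h=\ln K'+N\ln|k+i|-\ln|G|$ is thus nonnegative, harmonic and continuous up to the real axis. Any such function equals the Poisson integral of its boundary values plus $b\,{\rm Im}\,k$, where $b=\lim_{\kappa\to\infty}h(i\kappa)/\kappa$ [20]. Here $b=0$, and $\ln|k+i|$ equals its own Poisson integral. It follows that

$$
\frac{\kappa}{\pi}\int_0^\infty\frac{\ln T(k)}{k^2+\kappa^2}\,dk=\ln|G(i\kappa)|
=\ln|F(i\kappa)|-\Delta\kappa+\sum_j\ln\Big|\frac{\kappa_j+\kappa}{\kappa_j-\kappa}\Big| , \tag{10}
$$

and that the integral converges absolutely.

Now divide by $\kappa$ and let $\kappa\to0$. Since $\ln|F|=O(|k|^2)$ near the origin, dominated convergence gives

$$
\boxed{\;\int_0^\infty\frac{dk}{k^2}\,\ln T(k)=\pi\Big(\frac1{k_1}-L+2\sum_{j=1}^n\frac1{\kappa_j}\Big).\;} \tag{11}
$$

Without turning points the right side depends only on sound horizons. It is insensitive to the height of any peak and to the sharpness of the transitions.

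As a check, evaluate the spectrum during uninterrupted inflation with $\nu=3/2$. Then $T=1+k^2\sigma^2$ with $\sigma=1/k_1-L$, and the integral is indeed $\pi\sigma$.

Suppose that $c_s$ is constant, $n=0$, and the final stage is present. Integrating $(1/\mathcal H)'=\epsilon-1$ turns (11) into

$$
\int_0^\infty\frac{dk}{k^2}\,\ln T=-\frac{\pi c_s}{1-\epsilon_1}\int_{\eta_1}^{\eta_e}(\epsilon-\epsilon_1)\,d\eta . \tag{12}
$$

A break that raises $w$ above $w_1$ therefore lowers the spectrum on this logarithmic average, however large a peak it creates. More generally, when $L\ge1/k_1$, a spectrum that is enhanced somewhere and suppressed nowhere requires a turning point.

Tensor modes obey (4) with $m\propto a^2$ and unit speed. They have the same $\nu$ and no turning points. If $c_s=1$ throughout, they also share $k_1$ and $L$ with the scalar modes. Subtracting the two sum rules gives an exact relation for the tensor-to-scalar ratio:

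$$
\int_0^\infty\frac{dk}{k^2}\,\ln\frac{r(k)}{r(0)}=-2\pi\sum_{j=1}^n\frac1{\kappa_j}. \tag{13}
$$

For a canonical inflaton this integral vanishes if the velocity never reverses and is strictly negative otherwise. No slow-roll condition is needed.

## V. Dip and growth of the transfer function

In this section we assume $n=0$ and $3/2\le\nu\le5/2$, which corresponds to $w_1\le-2/3$. The background enters through

$$
C=\int_{\eta_1}^{\eta_e}\frac{c_s^2}{m}\,\mu\,d\eta,\qquad \delta=\frac1{k_1^2C}. \tag{14}
$$

The integral $C$ is the usual $k^2$ coefficient of the gradient expansion [3], but we shall not assume that $k$ is small.

### A. The dip

Let $\lambda=k^2$, evaluate $A$ and $B$ at $\eta_1$, and put $P=A-\lambda\mu_1B$. Equations (7) and (8), together with the Hankel recurrence, give

$$
F=f_{\nu-1}P+gA=f_\nu P+g\,(A-P),\qquad 
g=f_\nu-f_{\nu-1}=-\frac{i\pi x^\nu H^{(1)}_{\nu-2}(x)}{2^\nu\Gamma(\nu)} . \tag{15}
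$$

For $x>0$ and real $\alpha$, the modulus $|H^{(1)}_\alpha(x)|$ increases with $|\alpha|$ by Nicholson's formula [21], and $|H^{(1)}_{1/2}(x)|^2=2/(\pi x)$. Since $|\nu-2|\le1/2$ and $4^\nu\Gamma(\nu)^2\ge2\pi$, we have

$$
|g|\le|f_\nu|,\qquad |g|^2\le x^{2\nu-1}. \tag{16}
$$

The function $P$ is the final value of $\mathcal R$ for the solution that starts from $(1,-\lambda\mu_1)$. Iterating (4) gives $P=\sum_j(-\lambda)^jI_j(\eta_e)$, where

$$
I_0=1,\qquad I_1(\eta)=\int_{\eta_1}^\eta\frac{c_s^2}{m}\,\mu,\qquad 
I_{j+1}(\eta)=\int_{\eta_1}^\eta d\eta'\,\frac{c_s^2}{m}\int_{\eta_1}^{\eta'}m\,I_j\quad(j\ge1).
$$

Appendix C shows that

$$
P=\prod_j\Big(1-\frac\lambda{p_j}\Big),\qquad A=\prod_j\Big(1-\frac\lambda{a_j}\Big),\qquad 0<p_1<a_1<p_2<a_2<\cdots. \tag{17}
$$

Thus $I_j(\eta_e)$ is the $j$-th elementary symmetric function of the $1/p_i$. In particular $C=\sum_i1/p_i$ and $I_j(\eta_e)\le C^j/j!$.

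Define $k_d=\sqrt{p_1}$ and $t=p_1C\ge1$. Interlacing implies

$$
0<A(p_1)\le\exp\Big(-p_1\sum_{j\ge1}\frac1{a_j}\Big)\le\exp\Big(-p_1\sum_{j\ge2}\frac1{p_j}\Big)=e^{1-t}.
$$

At $k_d$ we have $F=gA$ and $x^2=t\delta$. Hence $T(k_d)\le(t\delta)^{\nu-1/2}e^{2(1-t)}$, and $t^{\nu-1/2}\le t^2\le e^{2(t-1)}$ removes the dependence on $t$.

For $k\le k_d$, Eq. (17) gives $0\le P\le A\le1$. The second form of (15) then yields $|F|\le|f_\nu|$. Altogether,

$$
\boxed{\;T(k_d)\le\delta^{\,\nu-1/2},\qquad T(k)\le|f_\nu(x)|^2\quad\text{for }k\le k_d .\;} \tag{18}
$$

So whenever $\delta\ll1$ there is a deep dip, and it precedes any enhancement above $|f_\nu|^2$.

To locate the dip, let $\ell(\eta)=\int_\eta^{\eta_e}(c_s^2/m)\,d\eta'$. At $\lambda=p_1$ the solution defining $P$ is the lowest eigenfunction. By Sturm's theorem it has no nodes, so by (4) it is nonincreasing. Equation (4) then gives $|\Pi|\ge p_1\mu\mathcal R$ and $\mathcal R\ge\ell|\Pi|$. For any $\eta\geq\eta_1$ with $\ell(\eta)>0$, therefore,

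$$
\frac1C\le k_d^2\le\frac1{\mu(\eta)\,\ell(\eta)} . \tag{19}
$$

### B. The growth

We say that the history has $q$ descents if $[\eta_1,\eta_e]$ can be divided into $2q+1$ stretches on which $Z$ alternately rises and falls, beginning and ending with a rise. Monotonicity need not be strict, and a stretch may be empty or consist of a single jump. The jump at $\eta_1$ is counted. Matter stages, where $Z=\infty$, are placed in rising stretches.

The descents are the non-attractor episodes. An ultra-slow-roll phase is one descent, and so is a sudden return of $w$ towards $-1$.

For real $k>0$, Eq. (4) implies

$$
d\Big(|\mathcal R|^2+\frac{|\Pi|^2}{k^2Z^2}\Big)=\frac{|\Pi|^2}{k^2}\,d(Z^{-2}),\qquad 
d\big(k^2Z^2|\mathcal R|^2+|\Pi|^2\big)=k^2|\mathcal R|^2\,d(Z^2). \tag{20}
$$

The first energy cannot increase during a rise, and the second cannot increase during a descent. The propagator $S(\eta,\eta')$ of (4) therefore has $|S_{11}|\le1$ within a rise and $|S_{22}|\le1$ within a descent.

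We also have $\partial_{\eta'}S_{12}=-(c_s^2/m)S_{11}$ and $\partial_{\eta'}S_{21}=k^2mS_{22}$. Integrating these, we find for $\eta'<\eta$ in one stretch

$$
\begin{aligned}
\text{rise:}\quad&|\mathcal R(\eta)|\le|\mathcal R(\eta')|+|\Pi(\eta')|\int_{\eta'}^\eta\frac{c_s^2}{m},\\
\text{descent:}\quad&|\Pi(\eta)|\le|\Pi(\eta')|+k^2|\mathcal R(\eta')|\int_{\eta'}^\eta m .
\end{aligned} \tag{21}
$$

Now define

$$
E(x)=\max\big\{|f_\nu|^2+|f_\nu'|^2,\ |f_{\nu-1}|^2\big\},\qquad 
Q_j=\sum_{i\le j}k^{2i}I_i,\qquad W_j=k^2\Big(\mu_1+\int_{\eta_1}^\eta mQ_j\Big).
$$

For $\nu=3/2$, $E=1+2x^2$. The functions $Q_j$ and $W_j$ are nondecreasing in $j$ and $\eta$, and $Q_{j+1}=1+\int_{\eta_1}^\eta(c_s^2/m)W_j$.

Number the rises $0,\dots,q$. We claim that $|\mathcal R|\le\sqrt E\,Q_j$ up to the end of rise $j$. For $j=0$ this follows from (7) and the first energy in (20). If it holds for some $j$, we proceed in four steps.

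1. Integrating $\Pi'$ from $\eta_1$ gives $|\Pi|\le\sqrt E\,W_j$ up to the end of rise $j$.
2. The second line of (21) extends this bound on $\Pi$ through the following descent.
3. Integrating $\mathcal R'$ from $\eta_1$ gives $|\mathcal R|\le\sqrt E\,Q_{j+1}$ up to the end of that descent.
4. The first line of (21) extends this bound on $\mathcal R$ through rise $j+1$.

This proves the claim. Using $I_j(\eta_e)\le C^j/j!$, we obtain for every $k$

$$
\boxed{\;T(k)\le E(x)\Big[\sum_{j=0}^q\frac{(k^2C)^j}{j!}\Big]^2 .\;} \tag{22}
$$

The gradient expansion, truncated at order $q$ and taken with positive signs, thus bounds the exact spectrum even inside the horizon. For $\nu=3/2$ the envelope grows at most as $k^{4q}$ for $k\ll k_1$, and as $k^{4q+2}$ for $k\gg k_1$. This encompasses the behaviors found in [4–7].

We can now eliminate $C$. Let $T_{\min}(k)=\min_{0\le k'\le k}T(k')$. For $k\ge k_d$, Eq. (18) and $T(0)=1$ give $T_{\min}\le\min(1,\delta^{\nu-1/2})\le\delta$. Hence $k^2C=x^2/\delta\le x^2/T_{\min}$. For $k<k_d$, Eq. (18) gives $T\le E$ directly. In both cases

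$$
\boxed{\;T(k)\le E(x)\Big[\sum_{j=0}^q\frac1{j!}\Big(\frac{x^2}{T_{\min}(k)}\Big)^j\Big]^2 .\;} \tag{23}
$$

The sum is at most $(1+x^2/T_{\min})^q$. Whenever $q\geq1$ and $T(k)>E(x)$, it follows that

$$
T_{\min}(k)\le\frac{(k/k_1)^2}{\big[T(k)/E(x)\big]^{1/(2q)}-1}. \tag{24}
$$

For example, take $\nu=3/2$ and $q=1$. An enhancement by $10^7$ at $k=k_1$ then requires $T<5.5\times10^{-4}$ at some smaller $k$, whatever the shape of the transition.

### C. Optimality

Set $c_s=1$ and let $w\to-1$ in every stage, keeping the ratios of $1+w$ fixed. The expansion becomes de Sitter, $\nu\to3/2$, and (15) reduces to $T=P^2+x^2A^2$.

We use two kinds of short constant-$w$ stages, of duration $\tau\to0$.

- A light stage has $m\simeq\tau/\ell_0$ and acts as $\mathcal R\to\mathcal R+\ell_0\Pi$.
- A heavy stage has $m\simeq\mu_1/\tau$ and acts as $\Pi\to\Pi-k^2\mu_1\mathcal R$.

Alternate $q$ light stages with $q-1$ heavy ones, and end with a final stage whose $m$ is much larger than that of the first. By (9), the final stage multiplies $\mathcal R$ by $\sin x/x$ in the limit. This history has $q$ descents, and all the limits are uniform on bounded ranges of $k$.

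Choose $\ell_0=1/(d\,\mu_1k_1^2)$ with $0<d\le1$, and write $\xi=x^2/d$. Then

$$
T=\big[P_q(\xi)^2+d\,\xi\,P_{q-1}(\xi)^2\big]\frac{\sin^2x}{x^2},\qquad 
P_{j+1}=(2-\xi)P_j-P_{j-1},\quad P_{-1}=P_0=1 . \tag{25}
$$

For $q=1$ the bracket is $(1-\xi)^2+d\xi$. When $d\ll x^2\ll1$, we have $T\simeq x^4/d^2$ and $T_{\min}\simeq T(k_d)\simeq\delta\simeq d$. The bound on $T(k_d)$ in (18), and the bounds (22) and (23), are all saturated in this limit, including their constants.

For general $q$, the polynomial $P_q$ has degree $q$ and leading coefficient $(-1)^q$. By the recurrence it shares no zero with $P_{q-1}$. Hence $c_q=\min_{\xi\ge0}(P_q^2+\xi P_{q-1}^2)$ is positive, and as $d\to0$,

$$
T_{\min}(k_1)\ge c_q\,d\,\sin^21,\qquad T(k_1)\simeq d^{-2q}\sin^21 . \tag{26}
$$

The exponent $1/(2q)$ in (24) therefore cannot be increased. For $q\ge2$ the dip is parametrically shallower than the inverse square root law would predict.

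Equation (25) grows as $k^{4q}$ for $d\ll x^2\ll1$. To attain $k^{4q+2}$, insert one more heavy stage at the beginning, which adds no descent. Also let $c_{sf}\to0$, which removes the factor $\sin x/x$. Now $A=P_q$, so $T\ge x^2P_q(\xi)^2\propto k^{4q+2}$ over an arbitrarily long range of $x\gg1$. In particular, a single descent allows $k^6$.

## VI. The three-stage model

We return to the model of [1]. Its intermediate stage has constant $w_2$ and $c_{s2}$, and it lasts $\Delta N_2$ e-folds between $\eta_{12}=\eta_1$ and $\eta_{23}=\eta_2$. With $k_{23}=(1-\epsilon_3)\mathcal H_{23}/c_{s3}$, the sum rule reads

$$
\int_0^\infty\frac{dk}{k^2}\ln T=-\pi\Big[c_{s2}(\eta_{23}-\eta_{12})+\frac1{k_{23}}-\frac1{k_{12}}\Big]. \tag{27}
$$

This covers the radiation, kinetic and matter dominated cases at once. Smoothing the transitions changes the right side only through $k_1$ and $L$.

In these cases $Z$ jumps up at $\eta_{12}$ and down at $\eta_{23}$, so $q=1$. We evaluate (19) at $\eta_{23}$ and keep only the contribution of the second stage to $\mu$. The power-law integrals give

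$$
k_d^2\le\gamma\,\frac{\mathcal H_{23}^2}{c_{s3}^2},\qquad 
\gamma=\frac{3(1-w_3^2)(5+3w_2)}{4(1+w_2)\big[1-e^{-(5+3w_2)\Delta N_2/2}\big]} . \tag{28}
$$

Since $\delta\le k_d^2/k_{12}^2$ and $\mathcal H_{12}/\mathcal H_{23}=e^{(1+3w_2)\Delta N_2/2}$, Eq. (18) yields

$$
T(k_d)\le\Big[\frac{\gamma\,c_{s1}^2}{(1-\epsilon_1)^2c_{s3}^2}\;e^{-(1+3w_2)\Delta N_2}\Big]^{\nu-1/2}. \tag{29}
$$

For $1+w_3\ll1$ and $\Delta N_2\gtrsim1$, the dip lies at $k_d\ll k_{23}$. This is inside the range where the approximation $T\simeq1$ was used in [1], so that approximation in fact requires $k\ll k_d$. The dip also deepens at least exponentially with the length of the break.

## VII. Discussions and Conclusions

We have derived exact constraints on the transfer function for a general sequence of inflationary and non-inflationary stages. The sum rule (11) fixes a logarithmic moment of the spectrum, with one correction for each reversal of the inflaton velocity. Without reversals, the number of non-attractor episodes controls both the maximal growth and the trade-off between peak and dip. A large enhancement with a dip shallower than the $q=1$ bound therefore requires further episodes, a turning point, or physics outside our assumptions.

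Those assumptions are linear perturbation theory, a single adiabatic mode, and a Bunch–Davies state in an exactly power-law first stage. For a transition with a gradual onset, $\eta_1$ must be placed before the onset. This lowers $k_1$ and weakens the bounds.

Equation (22) bounds the envelope of the spectrum. It does not bound the local spectral index, which can be arbitrarily large next to a dip. Our optimality statements concern $\nu=3/2$, and for $q\ge2$ they concern the exponents only. The best constants for $q\ge2$, and an analogue of (23) in the presence of turning points, remain open.

## Appendix A: Asymptotic behavior at large wavenumber

Consider a stage of type (a) or (c), with length $\sigma$ in the variable $s$ and $|y_{ss}/y|\le U$. Gronwall's inequality, applied to the integral form of (5), shows that the propagator of $(u,u_s)$ is $O\big((1+|k|)e^{\sigma|{\rm Im}\,k|}\big)$.

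Jumps and matter stages act on $(u,u_s)$ by lower triangular matrices. Their diagonal entries are positive constants, and their off-diagonal entry is a polynomial in $k^2$.

Up to powers of $1+|k|$, the data (7) are bounded by $e^{-{\rm Im}\,k/k_1}$. The functions (9) at $\eta_2$ are likewise bounded by $e^{\sigma_f|{\rm Im}\,k|}$, where $\sigma_f=c_{sf}(\eta_e-\eta_2)$. Multiplying these estimates gives the upper bound in (i).

For $k=i\kappa$ the solution is real. We show that, for large $\kappa$, $u$ stays positive and $\Pi/\mathcal R\ge c\kappa$ at the end of every stage, for some $c>0$. At $\eta_1$ this holds because

$$
\frac{\Pi}{\mathcal R}=\kappa Z\,\frac{K_{\nu-1}(\kappa/k_1)}{K_\nu(\kappa/k_1)} .
$$

A jump leaves the ratio unchanged. A matter stage increases it by $\kappa^2\int m$.

A stage of type (a) or (c) therefore starts with $u_s/u>0$. Compare (5) with the equations having constant potentials $\pm U$. Uniformly for $0\le s\le\sigma$, each entry of its propagator equals the corresponding entry of

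$$
\begin{pmatrix}\cosh\kappa s&\kappa^{-1}\sinh\kappa s\\ \kappa\sinh\kappa s&\cosh\kappa s\end{pmatrix}
$$

times $1+O(1/\kappa)$. Thus $u$ remains positive, grows by a factor of at least $e^{\kappa\sigma}/3$, and ends with $u_s/u=\kappa(1+o(1))$. The last statement restores the bound on $\Pi/\mathcal R=Z(u_s/u-y_s/y)$.

If the final stage is present, (9) gives $A,B>0$ and $A(\eta_2)\ge\kappa^{-N}e^{\kappa\sigma_f}$ for large $\kappa$. Equation (8) then implies $|F(i\kappa)|\ge\kappa^{-N'}e^{\kappa\Delta}$ for some $N'$. This completes the proof of (i).

## Appendix B: Zeros of the mode function

Equation (4) gives

$$
\big({\rm Im}\,\bar{\mathcal R}\Pi\big)'=-{\rm Im}(k^2)\,m|\mathcal R|^2 .
$$

This identity holds across turning points, since ${\rm Im}\,\bar{\mathcal R}\Pi={\rm Im}\,\bar uu_s$ and $m|\mathcal R|^2d\eta=|u|^2ds$.

If $F(k)=0$, the mode is proportional to $(B,-A)$, so ${\rm Im}\,\bar{\mathcal R}\Pi$ vanishes at $\eta_e$. For real $k\ne0$ this is impossible, because that quantity is conserved and is nonzero in the first stage. For ${\rm Im}\,k>0$ the mode decays as $\eta\to-\infty$, so the identity forces ${\rm Im}(k^2)=0$. Since $F(0)=1$, all zeros have the form $k=i\kappa$ with $\kappa>0$.

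To count them, discard any matter stage at the very end, since it does not change $\mathcal R$. Write $(u,u_s)=\rho(\sin\theta,\cos\theta)$, with $0<\theta<\pi$ just before $\eta_1$. Within a stage, $\theta$ crosses multiples of $\pi$ only upwards. Across jumps and matter stages we continue it within the same interval $[j\pi,(j+1)\pi)$, as the triangular form found in Appendix A allows.

With $\partial=\partial/\partial\kappa^2$, Eq. (4) gives $(\mathcal R\,\partial\Pi-\Pi\,\partial\mathcal R)'=m\mathcal R^2$. At $\eta_2$, therefore,

$$
\partial\theta=-\rho^{-2}\int_{-\infty}^{\eta_2}m\mathcal R^2\,d\eta<0 .
$$

Let $\theta_f\in(0,\pi]$ be the corresponding angle of $(B,-A)$ at $\eta_2$, so that $\theta_f=\pi$ if there is no final stage. The same identity, integrated from $\eta_2$ to $\eta_e$, gives $\partial\theta_f\ge0$. By (8), $F(i\kappa)$ is a nonvanishing multiple of $\sin(\theta-\theta_f)$.

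The two angles satisfy

$$
\cot\theta=\frac{y_s}{y}+\frac{\Pi}{Z\mathcal R},\qquad \cot\theta_f=\frac{y_s}{y}-\frac{A}{ZB}.
$$

At $\kappa=0$ we have $\Pi=0$ and $u=y$, which has $n$ zeros. Hence $\theta-\theta_f\in((n-1)\pi,n\pi)$. For large $\kappa$, Appendix A shows that $u$ has no zeros and $\Pi/\mathcal R>0$. Hence $\theta-\theta_f\in(-\pi,0)$.

The difference $\theta-\theta_f$ has a strictly negative derivative. It therefore crosses exactly $n$ multiples of $\pi$, each one transversally. This proves (ii).

## Appendix C: Product formulas

Assume $n=0$. Integrating $(A\bar B)'=\lambda m|B|^2-(c_s^2/m)|A|^2$ from $\eta_1$ to $\eta_e$ gives

$$
A\bar B\big|_{\eta_1}=\int\frac{c_s^2}{m}|A|^2-\lambda\int m|B|^2 .
$$

Both integrals are positive because $L>0$. The same formula holds for $P\bar B$, with $\mu_1|B(\eta_1)|^2$ added to the second integral. All zeros of $A$, $B$ and $P$ in $\lambda$ are therefore real and positive.

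Taking the imaginary part as $\lambda$ approaches the real axis shows that $A/B$ has a strictly negative derivative between its poles. It is positive at $\lambda=0$, and $A$ and $B$ have no common zero. The same is then true of $P/B=A/B-\lambda\mu_1$, which is smaller than $A/B$ for $\lambda>0$. Before each pole, $P/B$ thus crosses zero once and $A/B$ crosses zero once afterwards. The zeros are simple and interlace as stated in (17).

By the propagator estimates of Appendix A, $A$ and $P$ are entire functions of $\lambda$ of order at most $1/2$. Both equal $1$ at $\lambda=0$, so Hadamard's factorization theorem gives the products in (17). Finally, $P$ has at least one zero because $P'(0)=-C\ne0$.
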